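\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Radial normalized solutions without symmetry]{Multiple radial normalized solutions for a non-symmetric competing Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive radial solutions of two competing cubic Schr\"odinger equations in $\R^3$ with arbitrary prescribed masses $a_1^2,a_2^2$, arbitrary self-interactions $\mu_1,\mu_2>0$, and coupling $\beta<0$. For all masses, the number of solutions tends to infinity as $\beta\to-\infty$. Moreover, there is an explicit bounded open interval with the following property. If $a_1^2/a_2^2$ lies in it, then for every sufficiently negative $\beta$ there are infinitely many solutions, with diverging energy. If $a_1^2/a_2^2$ lies outside its closure, then for every sufficiently negative $\beta$ the energy is bounded. The energy is also bounded if $\beta>-\sqrt{\mu_1\mu_2}$, and if $\beta=-\sqrt{\mu_1\mu_2}$ and $\sqrt{\mu_1}a_1^2\ne\sqrt{\mu_2}a_2^2$. The proofs combine degree theory with an averaging argument.
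\end{abstract}

\maketitle

\section{Introduction}

This paper deals with radial solutions of the problem
\begin{equation}\label{system}
\begin{cases}
-\Delta u-\lambda_1u=\mu_1u^3+\beta uv^2 & \text{in $\R^3$}\\
-\Delta v-\lambda_2v=\mu_2v^3+\beta u^2v & \text{in $\R^3$}\\
u,v>0,\quad \int_{\R^3}u^2=a_1^2,\quad \int_{\R^3}v^2=a_2^2.
\end{cases}
\end{equation}
The data are $a_1,a_2,\mu_1,\mu_2>0$ and $\beta<0$, and the unknowns are $u,v\in H^1(\R^3)$ and $\lambda_1,\lambda_2\in\R$. Solutions describe standing waves of two mutually repelling Bose--Einstein condensates, with \emph{energy}
\[
J_\beta(u,v)=\frac12\int_{\R^3}\big(|\nabla u|^2+|\nabla v|^2\big)-\frac14\int_{\R^3}\big(\mu_1u^4+2\beta u^2v^2+\mu_2v^4\big).
\]

One radial solution exists for all data, as shown by Bartsch and Soave \cite{BS17}; see also \cite{IT}. In \cite{BS19} they obtained multiplicity under the assumption
\begin{equation}\label{sym}
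a_1=a_2,\qquad \mu_1=\mu_2=\mu .
\end{equation}
In that case there are at least $k$ pairs of radial solutions when $\beta$ is below some $\beta_k>-\mu$, and a sequence of radial solutions with diverging energy when $\beta\le-\mu$. Their proof uses the genus associated with $(u,v)\mapsto(v,u)$, and so depends on \eqref{sym}. The multiplicity theorem of Mederski and Szulkin \cite{MS} allows arbitrary masses, but it concerns large positive $\beta$ and solutions which may change sign. The multi-peak solutions of \cite{GLS} require external potentials. We know of no multiplicity result for radial solutions of \eqref{system} without \eqref{sym}.

Here we remove both equalities in \eqref{sym}. It turns out that an unbounded sequence of radial solutions can only exist for certain mass ratios. For strong competition we determine these ratios, apart from two endpoints. Let
\[
\Omega:=\{\om=(\om_1,\om_2):\ \om_1,\om_2\ge0,\ \om_1+\om_2=1\}.
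\]
For $\om\in\Omega$ and $h>0$, let $y_i$ be the positive zero of $g_i(y):=2h+\om_iy^2-\frac{\mu_i}{2}y^4$, and set
\begin{equation}\label{defPhi}
I(h):=2\sum_{i=1}^2\int_0^{y_i}\!\sqrt{g_i}\,dy,\qquad
P_i(h):=2\int_0^{y_i}\!\frac{y^2\,dy}{\sqrt{g_i}},\qquad
\Phi(\om):=\frac{\int_0^\infty P_1I^{-5/2}\,dh}{\int_0^\infty P_2I^{-5/2}\,dh}.
\end{equation}
The numbers $m_-:=\min_\Omega\Phi$ and $m_+:=\max_\Omega\Phi$ depend only on $\mu_1,\mu_2$, and by Lemma \ref{lem:Phi}
\[
0<m_-<(\mu_2/\mu_1)^{3/4}<m_+<\infty .
\]
We say that a radial solution has \emph{$k$ alternating peaks} if $r\mapsto u(r)+v(r)$ has exactly $k$ local maximum points in $[0,\infty)$, and $u-v$ has alternating signs at these points.

\begin{theorem}\label{thm:main}
Let $a_1,a_2,\mu_1,\mu_2>0$ be arbitrary, and let $m:=a_1^2/a_2^2$.
\begin{itemize}
\item[($i$)] For every sufficiently large integer $k$ there is $\beta_k<0$ such that, for $\beta<\beta_k$, problem \eqref{system} has a radial solution with $k$ alternating peaks. In particular, the number of radial solutions tends to infinity as $\beta\to-\infty$.
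\item[($ii$)] If $m_-<m<m_+$, there is $\beta_*<0$ such that \eqref{system} has infinitely many radial solutions for every $\beta<\beta_*$. More precisely, there are $k_*,C>0$ such that for all $\beta<\beta_*$ and $k\ge k_*$ there are two radial solutions with $k$ alternating peaks, one with $u(0)>v(0)$ and one with $u(0)<v(0)$, and both satisfy
\[
C^{-1}k^6\le J_\beta(u,v)\le Ck^6 .
\]
\item[($iii$)] If $m\notin[m_-,m_+]$, there is $\beta_*<0$ such that, for every $\beta<\beta_*$, the energy $J_\beta$ is bounded on the set of radial solutions of \eqref{system}.
\end{itemize}
\end{theorem}

Our second result limits the range of $\beta$ in which a statement like ($ii$) can hold.

\begin{theorem}\label{thm:bound}
Suppose that $-\sqrt{\mu_1\mu_2}<\beta<0$, or that $\beta=-\sqrt{\mu_1\mu_2}$ and $\sqrt{\mu_1}\,a_1^2\ne\sqrt{\mu_2}\,a_2^2$. Then $J_\beta$ is bounded on the set of radial solutions of \eqref{system}.
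\end{theorem}

Thus the range $\beta\le-\mu$ in which \cite{BS19} finds radial solutions with diverging energy is optimal. At $\beta=-\mu$ the hypothesis $a_1=a_2$ is necessary for that conclusion.

\begin{remark}
Part ($ii$) applies to all $\mu_1,\mu_2$, for instance when $\mu_1^{3/4}a_1^2=\mu_2^{3/4}a_2^2$. For $\mu_1=\mu_2$ one has $m_-=1/m_+$, and a rough quadrature (not used below) suggests $m_+\ge\Phi(1,0)\approx2.4$.

The thresholds $\beta_k$ and $\beta_*$ are not explicit, so Theorem \ref{thm:main} does not recover the result of \cite{BS19} for moderate $\beta$. We leave open whether every $\beta<-\sqrt{\mu_1\mu_2}$ admits an open interval of mass ratios with infinitely many radial solutions, and what happens for $m=m_\pm$.
\end{remark}

Let us describe the strategy. By scaling, it suffices to solve the system with fixed frequencies and to adjust their quotient until the mass ratio equals $m$. This idea is due to Bartsch, Zhong and Zou \cite{BZZ}, who treated $\beta>0$. For fixed and \emph{equal} frequencies, radial solutions with many bumps were found by Wei and Weth \cite{WW}, Terracini and Verzini \cite{TV}, and Bartsch, Dancer and Wang \cite{BDW}. For fixed frequencies, the value $-\sqrt{\mu_1\mu_2}$ was identified as the threshold for a priori bounds by Dancer, Wei and Weth \cite{DWW}.

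We use the nodal and bifurcation structure of \cite{BDW} to compute a degree at equal frequencies. That nodal structure is lost when the frequencies differ, and we count peaks instead. To obtain infinitely many solutions for a single $\beta$, we need estimates under strong competition which are uniform in the number of peaks. They show that a solution with many peaks is a slowly modulated periodic orbit of a scalar oscillator. The action $I$ of this orbit decays like $r^{-2}$, as the classical averaging principle \cite{Ar} predicts, and this leads to formula \eqref{defPhi}.

\medskip
\noindent\textbf{Structure of the paper.} Sections \ref{sec:prel} and \ref{sec:far} contain estimates valid for every coupling, and Theorem \ref{thm:bound} is proved in Section \ref{sec:bound}. Section \ref{sec:shape} describes solutions under strong competition, and Section \ref{sec:ratio} computes their masses. Section \ref{sec:cont} constructs continua of solutions. Theorem \ref{thm:main} is proved in Section \ref{sec:end}.

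\section{Notation and preliminaries}\label{sec:prel}

We fix $\mu_1,\mu_2$, and all constants may depend on them. With $b=-\beta$, $\om_i=-\lambda_i$ and $r=|x|$, the equations become
\begin{equation}\label{ode}
u''+\frac2ru'=(\om_1-\mu_1u^2+bv^2)u,\qquad v''+\frac2rv'=(\om_2-\mu_2v^2+bu^2)v .
\end{equation}
We allow $b\ge0$, and write
\begin{gather*}
s=u+v,\qquad N=u^2+v^2,\qquad T=u'^2+v'^2,\qquad L=\om_1u^2+\om_2v^2,\\
Q=\mu_1u^4-2bu^2v^2+\mu_2v^4,\qquad H=\frac T2-\frac L2+\frac Q4,\qquad E=\frac{u'^2}2-\frac{\om_1u^2}2+\frac{\mu_1u^4}4 .
\end{gather*}
The Nehari and Pohozaev identities for $H^1$ solutions read
\begin{equation}\label{poh}
\int_{\R^3}T=3\int_{\R^3}L,\qquad \int_{\R^3}Q=4\int_{\R^3}L .
\end{equation}

\begin{lemma}
Let $(u,v)$ be a positive radial $H^1$ solution of \eqref{ode}. Then $\om_1,\om_2>0$. If $\kappa\ge0$ and $\om_2\le\kappa^2$, then
\begin{equation}\label{ric}
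\frac{(rv)'}{rv}\ge-\kappa-b\int_r^\infty u^2\,dt\qquad\text{for all $r>0$}.
\end{equation}
\end{lemma}

\begin{proof}
The function $z=(rv)'/(rv)+b\int_r^\infty u^2\,dt$ satisfies $z'\le\kappa^2-z^2$ wherever $z<0$. If $z<-\kappa$ at some point, it would blow up at a finite radius. This proves \eqref{ric}. By \eqref{poh} one frequency is positive, say $\om_1$, so $u$ decays exponentially. If $\om_2\le0$, then \eqref{ric} with $\kappa=0$ gives $rv\ge c>0$ for $r\ge1$, contradicting $v\in L^2(\R^3)$. (This sign property is also contained in \cite{BS17}.)
\end{proof}

The scaling $(u,v)\mapsto(tu(t\,\cdot),tv(t\,\cdot))$ multiplies $\om$ by $t^2$ and both masses by $t^{-1}$. \emph{From now on, a solution is a positive radial $H^1$ solution of \eqref{ode} with $\om\in\Omega$.} Radial solutions of \eqref{system} correspond bijectively to solutions with $\|u\|_2^2/\|v\|_2^2=m$, by scaling with $t=\|u\|_2^2/a_1^2$. By \eqref{poh}, the energy of the scaled pair is
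\begin{equation}\label{energy}
\frac{\om_1a_1^2+\om_2a_2^2}{2a_1^4}\,\|u\|_2^4 .
\end{equation}
For $0<\eps\le1/2$ we put $\Omega_\eps=\{\om\in\Omega:\om_1,\om_2\ge\eps\}$.

Solutions decay exponentially, together with their derivatives. Direct computation gives
\begin{equation}\label{ids}
H'=-\frac2rT,\qquad \frac12\Delta N=3T-L-4H,\qquad (3r^3H+r^2N')'=r^2(H-2L).
\end{equation}
In particular, $H$ is positive and decreases strictly to $0$. We shall use three standard facts.
\begin{itemize}
\item[(L)] If $c>0$ and $\nu\in\{0,2\}$, no positive function satisfies $f''+\frac\nu rf'\le-cf^3$ for all large $r$. Indeed, $y=r^{\nu/2}f$ would be positive and concave, hence nondecreasing. For $\nu=0$ this gives $y''\le-c'<0$. For $\nu=2$ it gives $y'\ge cy^3/r$. Both are impossible.
\item[(KO)] (Keller--Osserman \cite{Ke,Os}.) If $p>1$, $\Lambda>0$, $f\ge0$ and $\Delta f\ge\Lambda f^p$ in a ball of radius $\ell$, then $\Lambda\ell^2f^{p-1}\le C_p$ at the center.
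\item[(B)] Consider solutions with $b_n$ bounded and $\max s_n\to\infty$, rescaled at a maximum point so that the maximum becomes $1$. A subsequence converges in $C^2_\loc$ to a bounded, nonnegative, nontrivial solution of the system with $\om=0$. The limit is either radial in $\R^3$ or solves the one-dimensional system on $\R$.
\end{itemize}

\section{Estimates for large radii}\label{sec:far}

In this section we assume $\om_1\ge\eps$, and constants may depend on $\eps$. Except in \eqref{vu} and Lemma \ref{lem:freq}, they do not depend on $b$. The set
\[
\cB:=\{r\ge0:\mu_1u(r)^2\ge\om_1/2\}
\]
contains the maximum point of $u$. Throughout the paper, $R:=\max\cB$. Outside $\cB$ we have
\begin{equation}\label{convex}
(ru)''\ge\tfrac12\om_1\,ru .
\end{equation}
Hence $u'<0$ and $u\le Ce^{-c(r-R)}$ on $(R,\infty)$.

\begin{lemma}\label{lem:gap}
There are $\ell_0,C>0$ such that, if $r\ge\ell\ge\ell_0$ and $(r-\ell,r)\cap\cB=\emptyset$, then $H(r)\le C\ell^{-4}$.
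\end{lemma}

\begin{proof}
We may assume $h:=H(r)\ge\ell^{-4}$. By \eqref{convex}, comparison and convexity, $u+|u'|\le Ce^{-c\ell}$ on $[r-3\ell/4,r-\ell/4]$. So $H-E\ge h/2$ on this interval if $\ell_0$ is large. The equation for $v$ gives
\[
\Delta v^{-1/2}=v^{-1/2}\Big(\frac{3(H-E)}{2v^2}+\frac{\om_2+bu^2}{4}+\frac{\mu_2v^2}{8}\Big).
\]
Therefore $f=h^{1/8}v^{-1/2}$ satisfies $\Delta f\ge c\sqrt h\,(f^5+f^{-3})\ge c'\sqrt h\,(1+f)^2$ in a ball of radius $\ell/4$. Applying (KO) to $1+f$, we get $\sqrt h\,\ell^2\le C$.
\end{proof}

\begin{lemma}\label{lem:radius}
Let $r_0\ge1$, $H(r_0)\le\eta\le1$, and $v\le K(1+u)$ on $[r_0,\infty)$. Then
\[
R\le r_0+1+C_K\,\eta^{3/4}R .
\]
\end{lemma}

\begin{proof}
Let $r\in\cB$ with $r\ge r_0+1$, and let $\tau^2=\int_{r-1}^{r+1}T\,dt$. We claim that $\tau\ge c$. If $\tau\le u(r)/2$, then $L\ge cu(r)^2$ and $N\le Cu(r)^2$ on $[r-1,r+1]$. Test the second identity in \eqref{ids} with a cut-off function supported there. Since $H>0$, we get $cu(r)^2\le\tau^2+u(r)\tau$. In either case $\tau\ge cu(r)$, which proves the claim.

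Set $p_1=R$. As long as $p_j\ge r_0+1$, let $p_{j+1}$ be the largest point of $\cB\cup\{0\}$ in $[0,p_j-2]$. Suppose the procedure stops with $p_{n+1}<r_0+1$. By the claim and $H'=-2T/r$,
\[
\eta\ge H(p_j-1)\ge cj/R\qquad\text{for $j\le n$}.
\]
So $n\le C\eta R$, and Lemma \ref{lem:gap} gives $p_j-p_{j+1}\le C(R/j)^{1/4}$. Summing over $j$, we obtain $R-p_{n+1}\le CR^{1/4}n^{3/4}\le C\eta^{3/4}R$.
\end{proof}

For fixed $b$ the assumption on $v$ is automatic, because $Q\le4H+2L$ implies
\begin{equation}\label{vu}
v\le C_b(1+u)\qquad\text{wherever $H\le1$}.
\end{equation}

\begin{lemma}\label{lem:decay}
If $s\le K$ on $[0,\infty)$, then $R\le C_K$ and $u\le C_Ke^{-cr}$.
\end{lemma}

\begin{proof}
Let $\Theta=\sup r^2H<\infty$. Given $r>0$, choose $t\in[2r/3,r]$ with $|N'(t)|\le3K^2/r$. The third identity in \eqref{ids} gives $3t^2H(t)\le\Theta+3K^2$. Hence $r^2H(r)\le\frac34(\Theta+3K^2)$, and so $\Theta\le9K^2$. Now apply Lemma \ref{lem:radius} with $r_0$ large, depending only on $K$.
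\end{proof}

\begin{lemma}\label{lem:tail}
Let $0<\delta\le1$, $r_1\ge\max\{R,\ell_0/\delta\}$, and $N\le K$ on $[(1+\delta)r_1,\infty)$. Then
\[
\int_{(1+2\delta)r_1}^\infty Lr^2\,dr\le C_{\delta,K}\,r_1 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gap}, $H\le C_\delta r^{-4}$ for $r\ge(1+\delta)r_1$. Choose $t\in[(1+\delta)r_1,(1+2\delta)r_1]$ with $|N'(t)|\le K/(\delta r_1)$. By \eqref{ids},
\[
2\int_t^\infty Lr^2\,dr=\int_t^\infty Hr^2\,dr+3t^3H(t)+t^2N'(t)\le C_{\delta,K}\,r_1. \qedhere
\]
\end{proof}

To turn this into a bound for the mass of $v$, we need a lower bound for $\om_2$.

\begin{lemma}\label{lem:freq}
Let $b>0$ be fixed. Along any sequence of solutions with $\om_1\ge1/2$ and $R\to\infty$, we have $\om_2R^2\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $\om_2\le CR^{-2}$ along a subsequence, and let $y=rv$. Since $y>0$, Sturm comparison gives a point of $[2R,3R]$ where $\mu_2v^2\le\om_2+bu^2+\pi^2R^{-2}$. At this point $y\le C$. By \eqref{ric} and the decay of $u$, it follows that $y\le C$ on $[R,2R]$ and $y'(R)\ge-C$. On $[2R,\infty)$, $v$ is bounded by Lemma \ref{lem:gap} and \eqref{vu}. The equation for $u$ now gives $|u'|\le Ce^{-c(r-R)}$ for $r\ge R$. We have
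\begin{equation}\label{Eprime}
E'=-\frac2ru'^2+bv^2uu' .
\end{equation}
Beyond $R$ both terms are nonpositive, and $u$ drops by a fixed amount within a bounded distance. Integrating over $[R,\infty)$, we find $c/R\le E(R)\le C/R$.

Let $r_1\ge R-\sqrt R$ be minimal such that $0<E<1$ and $bv^2<\om_1/4$ on $(r_1,R]$. On this interval $u$ and $u'$ are bounded. Where $\mu_1u^2\le\frac32\om_1$, we have $u'^2\ge\frac14\om_1u^2$. Elsewhere $(ru)''\le-\frac14\om_1ru$, which can hold only on intervals of bounded length. So, going backwards from $R$, the function $u$ passes through at most one bump, within a bounded distance from $R$, and then decays exponentially. That is,
\[
u(r)\le Ce^{-c(R-r)}\qquad\text{on $[r_1,R]$}.
\]
Next,
\[
y(r)\le C(1+R-r)+\int_r^R(t-r)(\om_2+bu^2)y\,dt,\qquad \int_{r_1}^R(1+R-t)(\om_2+bu^2)\,dt\le C .
\]
Gronwall's lemma, applied to $y(r)/(1+R-r)$, gives $v\le C(1+R-r)/R$ on $[r_1,R]$. Thus the last term in \eqref{Eprime} contributes $O(R^{-2})$, and on $[r_1,R]$
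\[
\frac c{2R}\le E\le\frac C{\sqrt R},\qquad bv^2\le\frac CR .
\]
For large $R$ this forces $r_1=R-\sqrt R$. But then $u+|u'|\le Ce^{-c\sqrt R}$ at some point of $[r_1,r_1+1]$, contradicting $E\ge c/(2R)$.
\end{proof}

\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

Fix $0<b\le\sqrt{\mu_1\mu_2}$ and suppose that the energy is unbounded. By \eqref{energy} there is a sequence of solutions with mass ratio $m$ and $\|u\|_2\to\infty$. We omit its index. After passing to a subsequence and relabeling the components, $\om_1\ge1/2$.

Suppose first that $b<\sqrt{\mu_1\mu_2}$. By Lemma \ref{lem:decay}, $\max s\to\infty$. Let $(\bar u,\bar v)$ be the limit given by (B), and put $p=\mu_1^{1/4}\bar u$, $q=\mu_2^{1/4}\bar v$. Then $f=\mu_1^{-1/4}\bar u+\mu_2^{-1/4}\bar v$ is positive, and
\[
-\Delta f=p^3+q^3-\frac b{\sqrt{\mu_1\mu_2}}\,pq(p+q)\ge cf^3 .
\]
This contradicts (L).

Now let $b=\sqrt{\mu_1\mu_2}$. We must show that $\sqrt{\mu_1}a_1^2=\sqrt{\mu_2}a_2^2$. Set
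\begin{gather*}
\rho=\sqrt{\mu_1}u^2-\sqrt{\mu_2}v^2,\qquad \theta=\frac{\sqrt{\mu_2}}{\sqrt{\mu_1}+\sqrt{\mu_2}},\qquad \bar\om=\theta\om_1+(1-\theta)\om_2,\\
G=\theta\frac{u'^2}{u^2}+(1-\theta)\frac{v'^2}{v^2},\qquad D^3=\int_0^\infty Nr^2\,dr .
\end{gather*}
Then $Q=\rho^2$, $c\le\bar\om\le1$, and $D\to\infty$.

\smallskip
\emph{Step 1: where $H$ is large, $L\ge H$ on average.} The cubic terms cancel in the identity $\Delta\log(u^\theta v^{1-\theta})=\bar\om-G$. Hence, for $\phi\in C_c^\infty(\R^3)$,
\begin{equation}\label{Gest}
\int G\phi^2\le\bar\om\int\phi^2+2\|\nabla\phi\|_2\Big(\int G\phi^2\Big)^{1/2}.
\end{equation}
In particular, for every $\delta>0$, $\log u$ and $\log v$ have uniformly bounded oscillation on unit intervals contained in $[\delta,\infty)$.

Fix $0\ne\phi_0\in C_c^\infty(0,1)$. For $r,\ell\ge1$ let $\phi(x)=\phi_0((|x|-r)/\ell)$ and $\langle f\rangle=\int f\phi^2/\int\phi^2$. By \eqref{Gest}, \eqref{ids} and the inequality $\int\phi^2(-\Delta N)/N\le\int|\nabla\phi|^2$,
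\begin{equation}\label{avg}
\langle G\rangle\le\bar\om+\frac C\ell,\qquad \Big\langle\frac{4H+L-3T}{N}\Big\rangle\le\frac C{\ell^2}.
\end{equation}
Take first $\ell=1$. Since $T/N\le CG$, the oscillation bound and the monotonicity of $H$ give $H\le CN$ on $[2,\infty)$. There $\rho^2\le4H+2L\le CN$, and so
\[
\frac{u^2}N-\theta=\frac{\rho}{(\sqrt{\mu_1}+\sqrt{\mu_2})N}=O(H^{-1/2}).
\]
Consequently $T/N=(1+O(H^{-1/2}))G$ and $L/N=(1+O(H^{-1/2}))\bar\om$. Now fix $\ell$ and $K$ large. If $r\ge2$ and $H(r+\ell)\ge K$, then \eqref{avg} gives $4H(r+\ell)\langle1/N\rangle\le3\bar\om$. Since $\langle N\rangle\langle1/N\rangle\ge1$, we obtain
\begin{equation}\label{LH}
\langle L\rangle\ge\tfrac34\bar\om\langle N\rangle\ge H(r+\ell).
\end{equation}

\smallskip
\emph{Step 2: $R=o(D)$.} By \eqref{ids} and \eqref{poh}, $H(r)\le6D^3r^{-3}$. Along a subsequence, $H(Dt)$ converges pointwise to a nonincreasing function $h(t)\le6t^{-3}$, and $L(Dt)\,dt$ converges to a measure $\cL\ge0$ on $(0,\infty)$. The functions $N(Dt)$ are bounded in $L^1(t^2dt)$. Hence the term with $N'$ in \eqref{ids} disappears in the limit, and
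\[
3th'=-8h-2\cL
\]
in the sense of distributions. Thus $t^{8/3}h$ is nonincreasing. If $h\not\equiv0$, then $h>K$ near $0$, and there $\cL\ge h$ by \eqref{LH}. So $t^{10/3}h$ is nonincreasing near $0$, contradicting $h\le6t^{-3}$. Therefore $h\equiv0$. The claim follows from \eqref{vu} and Lemma \ref{lem:radius} with $r_0=\delta D$, where $\delta>0$ is arbitrary.

\smallskip
\emph{Step 3: conclusion.} We have $R\to\infty$. Otherwise, along a subsequence, the oscillation bound would give $u\le C_\delta e^{-cr}$ on $[\delta,\infty)$, while Hardy's inequality and \eqref{poh} give $\int_0^\delta u^2r^2\,dr\le C\delta^2D^3$. For small $\delta$ this contradicts $\|u\|_2^2\ge cD^3$.

By Lemma \ref{lem:gap} and \eqref{vu}, $N$ is bounded on $[2R,\infty)$. Lemmas \ref{lem:tail} and \ref{lem:freq} then give $\int_{3R}^\infty Nr^2\,dr\le CR/\om_2=o(D^3)$. By \eqref{poh} and the Cauchy--Schwarz inequality, $\int_0^{3R}|\rho|r^2\,dr\le CR^{3/2}D^{3/2}=o(D^3)$. Hence
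\[
\frac{\sqrt{\mu_1}a_1^2-\sqrt{\mu_2}a_2^2}{a_1^2+a_2^2}=D^{-3}\int_0^\infty\rho\,r^2\,dr\to0,
\]
which proves the theorem. \qed

\section{The shape of solutions under strong competition}\label{sec:shape}

We measure the local amplitude and frequency of a solution by the decreasing function
\[
M(r):=(1+H(r))^{1/4}.
\]
Given solutions $(u_n,v_n)$ with $b_n\to\infty$ and radii $r_n\ge0$, their \emph{rescaling at $r_n$} is
\[
(\tilde u_n,\tilde v_n)(x)=\frac1{M_n(r_n)}\,(u_n,v_n)\Big(r_n+\frac x{M_n(r_n)}\Big).
\]
Along a subsequence, $r_nM_n(r_n)\to\xi\in[0,\infty]$ and $\om_n/M_n(r_n)^2\to\tilde\om$. The limit equation for $w=w^+-w^-$ is
\begin{equation}\label{lim}
w''+\frac2{x+\xi}w'=\tilde\om_1w^+-\tilde\om_2w^--\mu_1(w^+)^3+\mu_2(w^-)^3,
\end{equation}
where the first order term is absent if $\xi=\infty$. We write $\tilde H_n,\tilde T_n$ for the rescaled quantities, and
\[
H_w=\tfrac12w'^2-\tfrac12\big(\tilde\om_1(w^+)^2+\tilde\om_2(w^-)^2\big)+\tfrac14\big(\mu_1(w^+)^4+\mu_2(w^-)^4\big).
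\]
The next lemma is a one-dimensional instance of phase separation (compare \cite{WW,DWZ}).

\begin{lemma}\label{lem:limit}
Suppose that $(\tilde u_n,\tilde v_n)$ is bounded in $C^1_\loc(\cO)$ for an open interval $\cO\subset(-\xi,\infty)$. Then there is a solution $w$ of \eqref{lim} such that, along a subsequence, $(\tilde u_n,\tilde v_n)\to(w^+,w^-)$ and $\tilde H_n\to H_w$ locally uniformly in $\cO$, and $\tilde T_n\to w'^2$ in $L^1_\loc(\cO)$. Near each point where $w\ne0$ the convergence is in $C^2$, and the smaller component is $O(e^{-c\sqrt{b_n}})$.
\end{lemma}

\begin{proof}
Since $\tilde H_n\ge0$, the functions $\tilde H_n$ are locally bounded, and by \eqref{ids} they are locally equi-Lipschitz. Let $\bar u,\bar v,\bar H$ be locally uniform limits of $\tilde u_n,\tilde v_n,\tilde H_n$. Integrating the equations shows that $b_n\tilde u_n\tilde v_n(\tilde u_n+\tilde v_n)$ is bounded in $L^1_\loc$. Hence $\bar u\bar v=0$ and $b_n\tilde u_n^2\tilde v_n^2\to0$ in $L^1_\loc$. Also $\tilde u_n',\tilde v_n'$ are bounded in $BV_\loc$, so they converge in $L^2_\loc$. For $w=\bar u-\bar v$ we get $\tilde T_n\to w'^2$, and $\bar H=H_w$ a.e.

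Near a point where $\bar u>0$ we have $\Delta\tilde v_n\ge cb_n\tilde v_n$. So $\tilde v_n=O(e^{-c\sqrt{b_n}})$, and the convergence is in $C^2$. The same holds where $\bar v>0$. Thus \eqref{lim} holds in $\{w\ne0\}$.

Let $x_0\in\cO$ be an endpoint of a component of $\{w\ne0\}$. By uniqueness for \eqref{lim}, the corresponding one-sided derivative of $w$ at $x_0$ is nonzero, so $\bar H(x_0)>0$. Then $w$ has no critical point in $\{w\ne0\}$ near $x_0$, and does not vanish on any interval near $x_0$. Hence $x_0$ is an isolated zero, and both one-sided derivatives have modulus $(2\bar H(x_0))^{1/2}$.

Suppose that $w$ has the same sign, say positive, on both sides of $x_0$. Then $\tilde v_n$ is exponentially small at $x_0\pm\delta$. Since $\Delta\tilde v_n\ge-C\tilde v_n$, it is exponentially small in between if $\delta$ is small. So $\tilde u_n''$ is bounded there, and $w$ is $C^1$ with $w'(x_0)=0$, a contradiction. Therefore $w$ changes sign, is $C^1$, and solves \eqref{lim} across $x_0$. Zeros of a nontrivial solution of \eqref{lim} do not accumulate in $(-\xi,\infty)$, so \eqref{lim} holds in all of $\cO$.
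\end{proof}

We call $r\ge0$ a \emph{peak} if $s'(r)=0\ge s''(r)$. The following estimates do not depend on the energy of the solution.

\begin{proposition}\label{prop:bounds}
For every $\sigma>0$ there are $b_0,C,K>1$ such that every solution with $b\ge b_0$ and $s(0)\ge\sigma$ satisfies, for all $r\ge0$ and $\Lambda>0$,
\begin{gather}
s\le CM,\qquad T\le CM^4,\qquad \int_0^rt^2M^4\,dt\le Cr^3M(r)^4,\label{b1}\\
M(t)\le C_\Lambda M(r)\quad\text{if }\ t\ge\max\{0,r-\Lambda/M(r)\}.\label{b2}
\end{gather}
If the solution has at most $k$ peaks, then $M(0)\le K^{k+1}$.
\end{proposition}

Since $0<H(0)\le Cs(0)^4-L(0)/2$, the assumption $s(0)\ge\sigma$ holds with a universal $\sigma$ if $H(0)\ge1$, and with $\sigma=\sigma(\eps)$ if $\om\in\Omega_\eps$.

\begin{proof}
\emph{Step 1: peaks.} At a peak $\Delta s\le0$, that is,
\begin{equation}\label{peak}
\om_1u+\om_2v+buvs\le\mu_1u^3+\mu_2v^3 .
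\end{equation}
So $buv\le Cs^2$, and $Q\ge cs^4$ for large $b$. From $2T+Q=4H+2L$ we get $T+s^4\le CM^4$ at every peak. The maximum of $s$ on $[r_0,\infty)$ is attained at $r_0$ or at a peak, and for $r_0=0$ it is always attained at a peak. Hence, independently of $\sigma$,
\begin{equation}\label{forward}
s\le CM(r_0)\quad\text{on $[r_0,\infty)$, if $r_0=0$ or $r_0$ is a peak.}
\end{equation}

\emph{Step 2: the origin.} From $M(0)^4\le1+Cs(0)^4$ we get $s(0)\ge cM(0)$. Since $\Delta u,\Delta v\ge-CM(0)^3$, the component which is larger at $0$ stays above $cM(0)$ on $[0,c/M(0)]$. The other one is then at most $CM(0)e^{-c\sqrt b}$ on the first half of this interval. There $|\Delta u|+|\Delta v|\le CM(0)^3$. Thus, for some $c_0\in(0,1)$,
\begin{equation}\label{origin}
T\le CM(0)^6r^2\quad\text{and}\quad M\ge M(0)/2\qquad\text{on $[0,c_0/M(0)]$}.
\end{equation}

\emph{Step 3: derivatives.} Call $r_0$ \emph{admissible} if $r_0=0$, or if $r_0$ is a peak with $r_0M(r_0)\ge1$. Let $r_0$ be admissible and $M_0=M(r_0)$. By \eqref{forward},
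\[
r^2u'(r)\ge t^2u'(t)-CM_0^3r^2(r-t)\qquad\text{for $r_0\le t\le r$}.
\]
Moreover $|u'|\le CM_0^2$ at $r_0$, and at some point of every interval of length $1/M_0$ in $[r_0,\infty)$. Comparing with such a point on the left gives $u'\ge-CM_0^2$. Comparing with one on the right gives $u'(t)\le CM_0^2$ for $t\ge c_0/M_0$. The same holds for $v$. Together with \eqref{origin}, this shows that $T\le CM_0^4$ on $[r_0,\infty)$.

\emph{Step 4: iteration.} We claim that there are $b_0,K$ with the following property. If $b\ge b_0$, $r_0$ is admissible and $M(r_0)\ge K$, then there is an admissible $r_1\ge r_0+1/M(r_0)$ with $M(r_1)\ge M(r_0)/K$.

If not, take counterexamples for $b_0=K=n$ and rescale at the offending points. By Step 3, Lemma \ref{lem:limit} applies on $(0,\infty)$, with $\tilde\om=0$. The functions $\tilde H_n$ are equi-Lipschitz on $[0,\infty)$ by Steps 2 and 3, and $\tilde H_n(0)\to1$. So $w\not\equiv0$. By (L), $|w|$ has strict local maxima $x_j\to\infty$, and $H_w(x_j)>0$. If $\xi<\infty$, then with $t=x+\xi$
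\[
\big(t^3H_w+\tfrac12t^2ww'\big)'=\tfrac14t^2\big(\mu_1(w^+)^4+\mu_2(w^-)^4\big)\ge0,
\]
whence $(x_j+\xi)^4H_w(x_j)\to\infty$. So, whether or not $\xi$ is finite, for $j$ fixed and large the local maxima of $\tilde u_n+\tilde v_n$ near $x_j$ provide the required points. This proves the claim.

Iterating from $0$, we obtain admissible points $0=r_0<\dots<r_j$ with $M(r_{i+1})\ge M(r_i)/K$ and $M(r_j)<K$. The iteration stops because each step has length at least $1/M(0)$, and $M\to1$ at infinity. Now \eqref{forward} and Step 3 give $s\le CM$ and $T\le CM^4$ everywhere. The last assertion of the proposition also follows.

\emph{Step 5.} We now have $H-2L\ge\frac12M^4-C$, so \eqref{ids} gives
\[
\int_0^rt^2M^4\,dt\le C\big(r^3M(r)^4+r^2M(r)^3\big).
\]
For $r\ge c_0/M(0)$ the left side is at least $cM(0)$, by \eqref{origin}. For these $r$,
\begin{equation}\label{rM}
c\,rM(0)\le(rM(r))^4+(rM(r))^3 .
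\end{equation}
So $rM(r)\ge c$, and the integral bound in \eqref{b1} follows. For smaller $r$ it follows from \eqref{origin}.

Finally, $|(\log M)'|\le C/r$. This gives \eqref{b2} if $rM(r)\ge2\Lambda$. Otherwise $rM(0)\le C_\Lambda$ by \eqref{rM}, and then $M(0)\le C_\Lambda M(r)$ by \eqref{origin} and the same differential inequality.
\end{proof}

Consequently, if $s_n(0)\ge\sigma$, Lemma \ref{lem:limit} applies on $(-\xi,\infty)$ for \emph{every} choice of $r_n$. If $\xi<\infty$, the $C^1$ bounds hold up to the origin. In that case $w$ is a radial solution in all of $\R^3$, and the convergence is uniform near the origin, and in $C^2$ if $w$ does not vanish there. In all cases $H_w\ge0$. At a critical point where $w>0$ this gives $\mu_1w^2\ge2\tilde\om_1$, and similarly where $w<0$. Hence
\begin{equation}\label{nondeg}
\text{every critical point of $w$ with $w\ne0$ is a nondegenerate maximum of $|w|$.}
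\end{equation}

\begin{lemma}\label{lem:peaks}
For every $\eps\in(0,1/2]$ there are $b(\eps),c>0$ such that the following holds for $b\ge b(\eps)$ and $\om\in\Omega_\eps$. The origin is a peak. At every peak $r$ we have $u(r)\ne v(r)$, and
\[
s\ge cM(r),\quad s''<0\qquad\text{on $[r,r+c/M(r)]$}.
\]
In particular, the peaks are exactly the local maxima of $s$, and there are finitely many.
\end{lemma}

\begin{proof}
We take $b(\eps)$ so large that Proposition \ref{prop:bounds} applies. Let $r$ be a peak, with $v(r)\le u(r)$ say. By \eqref{peak}, $s(r)\ge c$ and $v(r)\le Cs(r)/b$. By \eqref{b1} and \eqref{b2}, $|\Delta v|\le CbM(r)^2v$ in a ball of radius $1/(\sqrt b\,M(r))$ centered on $\{|x|=r\}$. The Harnack inequality and the interior gradient estimate give
\[
|u'(r)|=|v'(r)|\le C\sqrt b\,M(r)v(r)\le CM(r)^2/\sqrt b .
\]
So $M^4\le1+Cs^4+CM^4/b$ at $r$, and $s(r)\ge cM(r)$ for large $b$. The same bound holds at the origin, by Step 2 above. Hence every limit of rescalings at peaks or at the origin has $w(0)\ne0$ and $w'(0)=0$. The remaining assertions follow by contradiction from \eqref{nondeg} and the $C^2$ convergence.
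\end{proof}

\section{Dependence of the mass ratio on the frequencies}\label{sec:ratio}

Consider \eqref{lim} with $\xi=\infty$ and $\tilde\om=\om\in\Omega$. For $h>0$, the solution with $H_w=h$ is periodic and unique up to translation. Its period is $I'(h)$. The integrals of $w'^2$, $(w^+)^2$ and $(w^-)^2$ over a period are $I(h)$, $P_1(h)$ and $P_2(h)$.

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is positive and continuous on $\Omega$, and $\Phi(0,1)<(\mu_2/\mu_1)^{3/4}<\Phi(1,0)$.
\end{lemma}

\begin{proof}
Write $g_i=\frac{\mu_i}2(\alpha-y^2)(y^2+\gamma)$ with $\alpha,\gamma>0$. Then $\alpha\gamma=4h/\mu_i$, $\alpha-\gamma=2\om_i/\mu_i$, and
\[
P_i=\sqrt{\frac8{\mu_i}}\int_0^{\pi/2}\frac{\alpha\sin^2t}{\sqrt{\alpha\sin^2t+\gamma}}\,dt .
\]
Thus $P_i\le C(1+h)^{1/4}$, while $I$ is comparable to $(1+h)^{3/4}$, uniformly on $\Omega$. Continuity follows by dominated convergence. As $\om_i$ grows, $\alpha$ increases and $\gamma$ decreases, so $P_i$ increases strictly. For $\om_i=0$ we have $P_i=c\,h^{1/4}\mu_i^{-3/4}$ with an absolute constant $c$. This gives the two inequalities.
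\end{proof}

Consider solutions with $b_n\ge b_0$, $\om_{1,n}\ge\eps$ and $H_n(0)\to\infty$, and define $D_n$ by $H_n(D_n)=1$. By \eqref{b2} and Lemma \ref{lem:gap},
\begin{equation}\label{Dn}
D_n\to\infty\qquad\text{and}\qquad R_n\ge D_n-C\to\infty .
\end{equation}

\begin{proposition}\label{prop:ratio}
Let $(u_n,v_n)$ be solutions with $b_n\to\infty$, $H_n(0)\to\infty$ and $\om_n\to\om$, where $\om_1>0$. If $\om_2=0$, assume also that $\om_{2,n}R_n^2\to\infty$. Then
\[
\|u_n\|_2^2/\|v_n\|_2^2\to\Phi(\om).
\]
If $\om_n\in\Omega_\eps$ and $k_n$ is the number of peaks, then $\|u_n\|_2^2/k_n^3$ is bounded and bounded away from $0$ for large $n$.
\end{proposition}

\begin{proof}
Let $h_n(t)=H_n(D_nt)$. Then $h_n(1)=1$ and
\[
-th_n'(t)=2T_n(D_nt)\le C(1+h_n(t)).
\]
So $h_n\to h$ locally uniformly in $(0,\infty)$, along a subsequence. Let $h(t)>0$ and $t_n\to t$. By Lemma \ref{lem:limit}, every limit of $(u_n-v_n)(D_nt_n+\cdot)$ is a translate of the periodic solution at level $h(t)$. Hence the means of $T_n$, $u_n^2$, $v_n^2$ over $[D_nt_n,D_nt_n+I'(h(t))]$ converge to
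\[
\frac I{I'}(h(t)),\qquad \frac{P_1}{I'}(h(t)),\qquad \frac{P_2}{I'}(h(t)).
\]
Since $t_n\to t$ is arbitrary and $D_n\to\infty$, these three functions are the local weak limits of $T_n(D_nt)$, $u_n^2(D_nt)$, $v_n^2(D_nt)$ on $\{h>0\}$. In particular $th'=-2I(h)/I'(h)$ there. With $t_*=(I(1)/I(0^+))^{1/2}<\infty$, we conclude that
\[
t^2I(h(t))=I(1)\quad\text{for $t<t_*$},\qquad h(t)=0\quad\text{for $t\ge t_*$}.
\]
Changing variables, we obtain for $0<t_1<t_2<t_*$
\begin{equation}\label{bulk}
D_n^{-3}\int_{t_1D_n}^{t_2D_n}u_n^2r^2\,dr\to\frac{I(1)^{3/2}}2\int_{h(t_2)}^{h(t_1)}P_1I^{-5/2}\,dh,
\end{equation}
and likewise for $v_n$ with $P_2$.

We check that the remaining radii carry little mass. By \eqref{b1} and the Cauchy--Schwarz inequality, $\int_0^rN_nt^2\,dt\le Cr^3M_n(r)^2$. Since $1+h(t_1)\le Ct_1^{-8/3}$,
\[
\limsup_nD_n^{-3}\int_0^{t_1D_n}N_nr^2\,dr\le Ct_1^{5/3}.
\]
On $[D_n,\infty)$ we have $N_n\le C$, so the radii with $r/D_n$ close to $t_*$ contribute little. Lemma \ref{lem:radius} with $r_0=t_*D_n$ gives $\limsup R_n/D_n\le t_*$. In particular $\om_{2,n}D_n^2\to\infty$. For $0<\delta\le1$, Lemma \ref{lem:tail} with $r_1=(1+\delta)t_*D_n$ then yields
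\[
\int_{(1+2\delta)r_1}^\infty N_nr^2\,dr\le\frac{C_\delta D_n}{\om_{2,n}}=o(D_n^3).
\]
Thus \eqref{bulk} and its analogue for $v_n$ hold with both integrals taken over $(0,\infty)$. This proves the first assertion, and shows that both masses are comparable to $D_n^3$.

Now let $\om_n\in\Omega_\eps$. By the convergence to periodic solutions, every subinterval of $[D_n/2,D_n]$ of a suitable fixed length contains a peak. So $k_n\ge cD_n$. Conversely, the intervals in Lemma \ref{lem:peaks} are disjoint, so
\[
k_n\le C\int_0^\infty\frac{s_n^2}{M_n}\,dr\le C\int_0^{D_n}M_n\,dr+CD_n^{-2}\int_{D_n}^\infty N_nr^2\,dr\le CD_n .
\]
In the last step we used \eqref{b1} and $\int_0^DM\le(\int_0^Dr^2M^4)^{1/4}(\int_0^Dr^{-2/3})^{3/4}$.
\end{proof}

\section{The continuation scheme}\label{sec:cont}

For $\om\in\Omega_\eps$ and $b\ge b(\eps)$, let $\cK_k^\pm(b,\om)$ be the set of solutions with $k$ alternating peaks and $\pm(u(0)-v(0))>0$. Let $X=H^1_{\rm rad}(\R^3,\R^2)$. The aim of this section is the following result, in which $b(\eps)$ does not depend on $k$.

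\begin{proposition}\label{prop:cont}
Let $k\ge2$ and $b\ge b(\eps)$. For either sign, the set $\{(\om,u,v)\in\Omega_\eps\times X:(u,v)\in\cK_k^\pm(b,\om)\}$ has a connected subset whose projection is all of $\Omega_\eps$.
\end{proposition}

Solutions are zeros of
\[
\Psi(b,\om,u,v)=\big(u-(-\Delta+\om_1)^{-1}(\mu_1u^3-buv^2),\ v-(-\Delta+\om_2)^{-1}(\mu_2v^3-bu^2v)\big),
\]
which is a smooth compact perturbation of the identity of $X$. Let $b\ge0$ and $\om\in\Omega_\eps$. Testing with $u^-$ shows that a zero of $\Psi$ has $u^-=0$ or $\|u^-\|_4\ge c$, and likewise for $v$. So positive solutions form a relatively open subset of $\Psi^{-1}(0)$. By Lemma \ref{lem:decay}, applied to both components, solutions with $b$ and $\max s$ bounded form a relatively compact set in $X$ and in $C^2$. Their limits are positive solutions, because $\mu_1\max u^2\ge\om_1$ and $\mu_2\max v^2\ge\om_2$.

We use the Leray--Schauder continuation principle \cite{LS} in the following form. Let $Z$ be a compact, relatively open set of zeros over a compact parameter interval. Then the degree on a small neighborhood of a slice of $Z$ is independent of the parameter. If it is nonzero, $Z$ contains a connected set which meets all slices.

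We compute the degree at $\om^0=(1/2,1/2)$, following the bifurcation picture of \cite{BDW}. Put $A=\mu_1+b$, $B=\mu_2+b$ and $d=\sqrt A\,u-\sqrt B\,v$. For $\om=\om^0$,
\begin{equation}\label{deq}
-\Delta d+\tfrac12d=Vd,\qquad V:=\mu_1u^2+\sqrt{AB}\,uv+\mu_2v^2 .
\end{equation}
If $d\not\equiv0$, then $d(0)\ne0$ and all zeros of $d$ are simple. By the maximum principle, none of them lies in a half-line on which $V<1/2$. Let $\cN_k^\pm(b)$ be the set of solutions with $\om=\om^0$ for which $d$ has exactly $k-1$ zeros and $\pm d(0)>0$.

\begin{lemma}\label{lem:degree}
For $k\ge2$ and $b_1\ge\sqrt{\mu_1\mu_2}$, the degree of $\Psi(b_1,\om^0,\cdot)$ near $\cN_k^\pm(b_1)$ is $1$ or $-1$.
\end{lemma}

\begin{proof}
Let $\cN=\{(b,u,v):b\ge0,\ (u,v)\in\cN_k^\pm(b)\}$. By the remarks above, $\cN$ is relatively open in the zero set.

We first show that $\max s$ is bounded on $\cN\cap\{b\le b_1\}$. Otherwise (B) gives a limit $(\bar u,\bar v)$, with corresponding $\bar d$ and $\bar V$. If $\bar d\not\equiv0$, then $\bar d$ changes sign infinitely often by (L), since $\bar V\ge c\bar d^2$. If $\bar d\equiv0$, then $-\Delta\bar u=B^{-1}(\mu_1\mu_2-b^2)\bar u^3$. By (L) and (KO) the coefficient vanishes. So $\bar u$ and $\bar V$ are positive constants, and Sturm comparison applies to the rescaled equation \eqref{deq}. In both cases the number of zeros of $d$ is unbounded, a contradiction.

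Let $W$ be the positive radial solution of $-\Delta W+\frac12W=W^3$. It is unique, radially nondegenerate, and has Morse index one \cite{Kw,CGNT}. So the radial eigenvalues of $-\Delta\varphi+\frac12\varphi=\nu W^2\varphi$ satisfy $1=\nu_1<3<\nu_2<\nu_3<\cdots$. They are simple, and the eigenfunction $\varphi_k$ has $k-1$ zeros. Solutions with $d\equiv0$ exist only for $b<\sqrt{\mu_1\mu_2}$, and are given by
\[
U_b=(\mu_1\mu_2-b^2)^{-1/2}(\sqrt B,\sqrt A)\,W .
\]
In the directions $(\sqrt B,\sqrt A)$ and $(\sqrt A,-\sqrt B)$, the linearization at $U_b$ splits into $-\Delta+\frac12-3W^2$ and $-\Delta+\frac12-f(b)W^2$, where
\[
f(b)=\frac{3\mu_1\mu_2+2b(\mu_1+\mu_2)+b^2}{\mu_1\mu_2-b^2}.
\]
Also $V=f(b)W^2$ at $U_b$. We have $f(0)=3$, $f'>0$ and $f\to\infty$ as $b\uparrow\sqrt{\mu_1\mu_2}$. So there is exactly one $b^*\in(0,\sqrt{\mu_1\mu_2})$ with $f(b^*)=\nu_k$.

If points of $\cN$ converge to some $(b,U_b)$, then by \eqref{deq} a subsequence of $d/\|d\|_{H^1}$ converges to an eigenfunction with $k-1$ zeros. Hence $b=b^*$. It follows that $(\cN\cap\{b\le b_1\})\cup\{(b^*,U_{b^*})\}$ is compact. It does not meet $\{b=0\}$, where $U_0$ is the only solution.

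Near $(b^*,U_{b^*})$, the reduction of Crandall and Rabinowitz \cite{CR} turns $\Psi=0$ into a scalar equation $t\,\psi(t,b)=0$. Here $t$ is the coordinate along the kernel, and $\partial_b\psi(0,b^*)\ne0$ because $f'(b^*)>0$. So near this point $\cN$ is a half-branch, parametrized by $0<t\le t_0$ and $C^1$ up to $t=0$. Along it, the derivative of $\Psi$ with respect to $(b,u,v)$ is onto, and $\frac{d}{dt}\|d\|_{H^1}\ge c>0$.

For $\tau\ge0$ consider the map
\[
(b,u,v)\mapsto\big(b-b_1+\tau\|d\|_{H^1},\ \Psi(b,\om^0,u,v)\big).
\]
For bounded $\tau$ its zeros in $\cN$ form a compact set, since $b^*<b_1$. So their degree in $\R\times X$ does not depend on $\tau$. For $\tau=0$ it is the degree in the statement. For large $\tau$ the zeros lie on the half-branch, because $\|d\|_{H^1}\le b_1/\tau$. There the first component has positive derivative and changes sign. Thus there is exactly one zero, and it is nondegenerate.
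\end{proof}

\begin{lemma}\label{lem:finite}
Let $(u_n,v_n)$ be solutions with $\om_n\in\Omega_\eps$, $\om_n\to\om$, $b_n\to\infty$, and $H_n(0)$ bounded. A subsequence converges uniformly and in $L^2$ to $(w^+,w^-)$, where $w\ne0$ is an exponentially decaying radial solution of
\[
-\Delta w+\om_1w^+-\om_2w^-=\mu_1(w^+)^3-\mu_2(w^-)^3\qquad\text{in $\R^3$}.
\]
It has a finite number $j$ of nodal domains. For large $n$ we have $(u_n,v_n)\in\cK_j^\pm(b_n,\om_n)$, where $\pm$ is the sign of $w(0)$. If $\om_n=\om^0$, then also $(u_n,v_n)\in\cN_j^\pm(b_n)$.
\end{lemma}

\begin{proof}
The convergence follows from Proposition \ref{prop:bounds} and Lemmas \ref{lem:limit} and \ref{lem:decay}. Since $s_n(0)\ge\sigma$, we have $w(0)\ne0$. By \eqref{nondeg}, each nodal interval contains exactly one critical point of $w$, and $|w|\ge c$ there. So $j<\infty$. By Lemma \ref{lem:peaks} and the $C^2$ convergence, the peaks correspond one-to-one to these critical points.

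Now let $\om_n=\om^0$. Then $d_n/\sqrt{b_n}\to w$ uniformly. Fix $r_0$ large, beyond the last zero of $w$. On $[r_0,\infty)$ both components are small and subharmonic, and one of them is $O(e^{-c\sqrt{b_n}})$ at $r_0$, hence on the whole half-line. So $V_n<1/2$ there, and $d_n$ has no zero in $[r_0,\infty)$.

Let $z$ be a zero of $w$, say with $w'(z)>0$. For small $\delta$, the functions $ru_n$ and $rv_n$ are convex on $[z-\delta,z+\delta]$. On this interval,
\[
(ru_n)'\ge(ru_n)'(z-\delta)=o(1),\qquad (rv_n)'\le(rv_n)'(z+\delta)=o(1).
\]
At zeros of $d_n$ in this interval we have $u_n,v_n\to0$. At such points, therefore, $u_n'\ge-o(1)$, $v_n'\le o(1)$ and $T_n\ge2H_n-o(1)\ge c$. It follows that $d_n'>0$ at each of them. So $d_n$ has exactly one zero near $z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
By Lemma \ref{lem:peaks}, peaks are nondegenerate, lie in $\{s\ge c\}$, and have $u\ne v$. Moreover, being a peak is preserved under $C^2$ limits. So the number of peaks and the signs of $u-v$ at them are locally constant on the set of solutions with $b\ge b(\eps)$ and $\om\in\Omega_\eps$. By Proposition \ref{prop:bounds}, $\max s$ is bounded on the sets $\cK_k^\pm(b,\om)$. Over any compact range of parameters these sets thus form a compact, relatively open set of zeros, and their degree is independent of $(b,\om)$.

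By Lemma \ref{lem:degree}, it remains to show that $\cK_k^\pm(b,\om^0)=\cN_k^\pm(b)$ for large $b$. Take a sequence in either family with $b_n\to\infty$. By Lemma \ref{lem:finite}, it suffices to show that $H_n(0)$ is bounded. For the first family this is part of Proposition \ref{prop:bounds}. For the second, suppose that $H_n(0)\to\infty$. Rescaling at the origin gives a nontrivial solution of \eqref{lim} with $\tilde\om=0$. By (L) it changes sign infinitely often, which is impossible because $d_n$ has $k-1$ zeros.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}\label{sec:end}

Let $\om_n\in\Omega_\eps$ and $b_n\to\infty$, and suppose that the number of peaks tends to infinity. Then $H_n(0)\to\infty$ by Lemma \ref{lem:finite}, so Proposition \ref{prop:ratio} applies. Arguing by contradiction, we deduce the following. For all $\eps,\delta>0$ there are $b_*\ge b(\eps)$, $k_*\ge2$ and $C>0$ such that every solution with $\om\in\Omega_\eps$, $b\ge b_*$ and $k\ge k_*$ peaks satisfies
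\begin{equation}\label{uniform}
\Big|\frac{\|u\|_2^2}{\|v\|_2^2}-\Phi(\om)\Big|<\delta,\qquad C^{-1}k^3\le\|u\|_2^2\le Ck^3 .
\end{equation}

\begin{proof}[Proof of ($ii$)]
By Lemma \ref{lem:Phi} there are $\eps,\delta>0$ and $\om',\om''\in\Omega_\eps$ with $\Phi(\om')+\delta<m<\Phi(\om'')-\delta$. Let $b\ge b_*$ and $k\ge k_*$. On each of the two connected sets of Proposition \ref{prop:cont} the mass ratio is continuous. By \eqref{uniform} it is less than $m$ over $\om'$ and greater than $m$ over $\om''$. So it takes the value $m$, and scaling gives the two solutions of \eqref{system}. The energy estimate follows from \eqref{energy} and \eqref{uniform}.
\end{proof}

\begin{proof}[Proof of ($i$)]
Since $m_-<m_+$, we have $m<m_+$ or $m>m_-$. Relabeling the components, we may assume $m<m_+$. By \eqref{uniform} there are $\om''$ in the interior of $\Omega$ and $b_*,k_*$ such that all solutions over $\om''$ with $b\ge b_*$ and at least $k_*$ peaks have mass ratio greater than $m$. Fix $k\ge k_*$, and choose the sign in $\cK_k^\pm$ so that $v>u$ at the last peak.

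Fix $\om'\in\Omega$ with $0<\om_2'\le1/2$. Take $(u_n,v_n)\in\cK_k^\pm(b_n,\om')$ with $b_n\to\infty$. For large $n$, either $H_n(0)\le1$ or Proposition \ref{prop:bounds} applies with a universal $\sigma$. So $M_n(0)\le C_k$. By \eqref{forward} and Lemma \ref{lem:decay}, $\|u_n\|_2\le C_k$, with constants independent of $\om'$.

Let $w$ be the limit given by Lemma \ref{lem:finite}, and let $z$ be its last zero. Put $f=w^-$ for $r>z$ and $f=0$ for $r\le z$. On $(z,\infty)$ we have
\[
\big(4r^3H_w+3r^2ww'\big)'=r^2\big(w'^2-3\om_2'w^2\big).
\]
Since $H_w(z)\ge0$, this gives $\|\nabla f\|_2^2\le3\om_2'\|f\|_2^2$. The equation and the Gagliardo--Nirenberg inequality give
\[
\|\nabla f\|_2^2\le\mu_2\|f\|_4^4\le C\|f\|_2\|\nabla f\|_2^3 .
\]
Hence $\|f\|_2^2\ge c/\sqrt{\om_2'}$, and $\limsup\|u_n\|_2^2/\|v_n\|_2^2\le C_k\sqrt{\om_2'}$.

Choose $\om_2'$ so small that this bound is less than $m$. For all large $b$, every element of $\cK_k^\pm(b,\om')$ then has mass ratio less than $m$. Take $\eps$ with $\om',\om''\in\Omega_\eps$. As in ($ii$), Proposition \ref{prop:cont} gives a solution with $k$ alternating peaks and mass ratio $m$ for all large $b$.
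\end{proof}

\begin{proof}[Proof of ($iii$)]
Suppose that there are $b_j\to\infty$ such that the energy is unbounded for each $\beta=-b_j$. By \eqref{energy}, for each $j$ there is a sequence of solutions with coupling $b_j$, mass ratio $m$ and $\|u\|_2\to\infty$. After passing to subsequences and relabeling the components, all of them have $\om_1\ge1/2$.

Fix $j$ large. Along the $j$-th sequence, $\max s\to\infty$ by Lemma \ref{lem:decay}, and so $H(0)\to\infty$ by \eqref{forward}. Then $R\to\infty$ by \eqref{Dn}, and $\om_2R^2\to\infty$ by Lemma \ref{lem:freq}. We can therefore select one solution with $H(0)\ge j$ and $\om_2R^2\ge j$. Along a subsequence, the frequencies of the selected solutions converge to some $\om\in\Omega$. Proposition \ref{prop:ratio} gives $m=\Phi(\om)\in[m_-,m_+]$, contrary to the assumption.
\end{proof}

\end{document}
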